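\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.8cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{prob}[thm]{Problem}
\newtheorem{claim}[thm]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}

\newcommand{\eps}{\varepsilon}
\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}

\title{Optimal packings of clique factors\\ in the Hajnal--Szemer\'edi theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Hajnal--Szemer\'edi theorem gives a $K_r$-factor in every graph on $n\in r\N$ vertices with minimum degree at least $(1-\frac1r)n$. We show that, for fixed $r$ and large $n$, the same hypothesis gives $\lfloor n/(2r)\rfloor+1$ pairwise edge-disjoint $K_r$-factors, and that this number is best possible. For triangles this solves a problem of Allen, B\"ottcher, Corsten, Davies, Jenssen, Morris, Roberts and Skokan, whose lower bound had order $n^{2/3}(\log n)^{-1/3}$. More generally, we find the exact number of edge-disjoint $K_r$-factors forced by each minimum degree in a window of linear width above the threshold. The starting point is a fractional theorem, valid for all $r$ and $n$: the Hajnal--Szemer\'edi condition yields a fractional $K_r$-factor that puts weight at most $2r/n$ on every edge.
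\end{abstract}

\section{Introduction}

A \emph{$K_r$-factor} of a graph is a partition of its vertex set into cliques of order $r$. The minimum degree that forces one was found by Corr\'adi and Hajnal~\cite{CH} for $r=3$, and by Hajnal and Szemer\'edi~\cite{HS} for every $r$.

\begin{thm}[Hajnal, Szemer\'edi~\cite{HS}]\label{thm:HS}
Every graph $G$ on $n\in r\N$ vertices with $\delta(G)\ge(1-\frac1r)n$ has a $K_r$-factor.
\end{thm}

Lowering the degree condition by one makes this false. Nevertheless, graphs that meet the condition contain $K_r$-factors robustly, in several senses (see~\cite{Sud} for the general theme). Allen, B\"ottcher, Corsten, Davies, Jenssen, Morris, Roberts and Skokan~\cite{ABC} showed that a triangle factor survives random sparsification down to the threshold for the binomial random graph. Pham, Sah, Sawhney and Simkin~\cite{PSSS} extended this to all $r$.

Another classical measure of robustness is the number of \emph{edge-disjoint} copies. The authors of~\cite[Section~10]{ABC} asked for the largest number of edge-disjoint triangle factors guaranteed by the condition $\delta(G)\ge\frac{2n}3$. They showed that the answer is $\Omega(n^{2/3}(\log n)^{-1/3})$ and at most $\lfloor n/6\rfloor+1$. Their lower bound comes from partitioning the edges at random, and with~\cite{PSSS} the same argument gives $n^{2/r-o(1)}$ edge-disjoint $K_r$-factors. We know of no better bound for any $r\ge3$. Removing factors one at a time does not help, since the degree condition can be lost after the first step.

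We solve this problem for all large $n$, and for cliques of every order.

\begin{thm}[main result]\label{thm:main}
For every $r\ge2$ there is $n_0$ such that the following holds for all $n\in r\N$ with $n\ge n_0$. Every $n$-vertex graph $G$ with $\delta(G)\ge(1-\frac1r)n$ contains $\lfloor\frac n{2r}\rfloor+1$ pairwise edge-disjoint $K_r$-factors. This number is best possible.
\end{thm}

In the language of colourings, every graph on $rm$ vertices with maximum degree less than $m$ has, for large $m$, a family of $\lfloor m/2\rfloor+1$ equitable proper $m$-colourings in which no two vertices share a colour more than once.

Our proof also determines how the answer grows with the minimum degree. For integers $0\le d<m$ put
\[
f(m,d):=\min_{1\le x\le m}\left\lfloor\frac1x\left\lceil\frac{(m+x)(x+d)}2\right\rceil\right\rfloor ,
\]
where $x$ ranges over integers. Since $(m+x)(x+d)/x=m+d+x+md/x$, we have
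\begin{equation}\label{eq:f}
f(m,0)=\lfloor m/2\rfloor+1,\qquad f(m,d)\ge m/2,\qquad f(m,d)=\tfrac12\big(\sqrt m+\sqrt d\big)^2\pm1 .
\end{equation}
So Theorem~\ref{thm:main} is the case $d=0$ of the following.

\begin{thm}\label{thm:window}
For every $r\ge2$ there are $\gamma>0$ and $m_0$ such that the following holds for all integers $m\ge m_0$ and $0\le d\le\gamma m$. Every graph $G$ on $rm$ vertices with $\delta(G)\ge(r-1)m+d$ contains $f(m,d)$ pairwise edge-disjoint $K_r$-factors, and some such graph contains no more.
\end{thm}

The upper bound adapts the example in~\cite{ABC}. Let $x$ attain the minimum in the definition of $f(m,d)$. On a set $X$ of $m+x$ vertices place a graph with minimum degree $x+d$ and $\lceil(m+x)(x+d)/2\rceil$ edges. Join each of the other $(r-1)m-x$ vertices to everything. The minimum degree is then at least $(r-1)m+d$. A clique with $j$ vertices in $X$ has at least $j-1$ edges in $X$, so every $K_r$-factor uses at least $x$ edges in $X$. Hence at most $f(m,d)$ factors can be pairwise edge-disjoint.

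For the lower bound we first solve the fractional problem. A \emph{fractional $K_r$-factor} gives nonnegative weights to the copies of $K_r$ so that the copies at each vertex have total weight $1$.

\begin{thm}\label{thm:frac}
For all $r\ge2$ and $n\in r\N$, every $n$-vertex graph $G$ with $\delta(G)\ge(1-\frac1r)n$ has a fractional $K_r$-factor in which the cliques containing any one edge have total weight at most $2r/n$.
\end{thm}

\paragraph{Related work: Hamilton cycles and decompositions.}
The corresponding question for Dirac's theorem goes back to Nash-Williams~\cite{NW}, who found $\lfloor5n/224\rfloor$ edge-disjoint Hamilton cycles in every graph with minimum degree at least $n/2$. The true answer is about $n/8$. It was obtained asymptotically by Christofides, K\"uhn and Osthus~\cite{CKO} and, after work of K\"uhn, Lapinskas and Osthus~\cite{KLO}, exactly by Csaba, K\"uhn, Lo, Osthus and Treglown~\cite{CKLOT}. An even Hamilton cycle splits into two perfect matchings, so the case $r=2$ of our theorems is essentially contained in~\cite{CKLOT}. In that case the fractional problem concerns regular spanning subgraphs, for which see Katerinis~\cite{Kat}. Our contribution is the case $r\ge3$, where the theory of degree-constrained subgraphs is not available.

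At higher degrees much more can be packed. Condon, Kim, K\"uhn and Osthus~\cite{CKKO} showed that almost regular graphs above the fractional $K_r$-decomposition threshold can be almost decomposed into $K_r$-factors. For triangles that threshold is $3n/4$, by Delcourt and Postle's proof of Nash-Williams' decomposition conjecture~\cite{DP}. These results do not reach the Hajnal--Szemer\'edi degree, where, as Theorem~\ref{thm:main} shows, only about half of the edges at a vertex of minimum degree can be guaranteed to be used.

\paragraph{Organisation.}
Section~\ref{sec:prelim} collects notation and tools. In Section~\ref{sec:overview} we state our main technical theorem and deduce it from two propositions, one on fractional factors and one on absorbers. These are proved in Sections~\ref{sec:frac} and~\ref{sec:abs}, and the first of these sections also proves Theorem~\ref{thm:frac}. Section~\ref{sec:reduction} reduces Theorem~\ref{thm:window} to the technical theorem. Section~\ref{sec:conclusion} lists some open problems.

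\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}

We write $a\ll b$ to mean that $a$ is positive and sufficiently small in terms of $b$, and constants in a hierarchy are chosen from right to left. We put $x^+:=\max\{x,0\}$. For a function $\phi$ on vertices, $\phi(U):=\sum_{u\in U}\phi(u)$. For a weighting $\omega$ of cliques, $\omega[v]$ and $\omega[uv]$ are the total weights of the cliques containing the vertex $v$ and the pair $uv$.

We count each vertex among its own non-neighbours. A graph has \emph{defect at most $m$} if every vertex has at most $m$ non-neighbours. On $rm$ vertices this is exactly the hypothesis of Theorem~\ref{thm:HS}. We write $\deg(v;X)$ for the number of neighbours of $v$ in $X$, $e(X)$ for the number of edges inside $X$, and $e(X,Y)$ for the number of adjacent pairs $(x,y)\in X\times Y$, where $X$ and $Y$ may overlap.

The following notions depend on $m$, which will be clear from the context. A vertex set $X$ is \emph{$\mu$-sparse} if $|X|\ge(1-\mu)m$ and $e(X)\le\mu m^2$. A vertex set $B$ is \emph{$\mu$-joined} if $e(X,Y)\ge\mu m^2$ for all $X,Y\subseteq B$ of size at least $(1-\mu)m$.

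\subsection{Colourings}

We use the Hajnal--Szemer\'edi theorem in its general form~\cite{HS}: a graph with defect at most $m$ can be partitioned into $m$ cliques whose orders differ by at most one. We also need two standard facts on edge colourings (see~\cite{dW}).

\begin{lemma}\label{lem:colour}
Let $k\ge1$.
\begin{enumerate}[(i)]
\item The edges of a bipartite multigraph can be coloured with $k$ colours so that, at each vertex, any two colours appear on numbers of edges that differ by at most one.
\item The edges of a graph with maximum degree less than $k$ can be partitioned into $k$ matchings whose sizes differ by at most one.
\end{enumerate}
\end{lemma}

For (i), split each vertex into vertices of degree $k$ and at most one of smaller degree, and apply K\H onig's theorem. For (ii), apply Vizing's theorem and equalise the classes along alternating paths.

\subsection{Probabilistic tools}

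McDiarmid's inequality~\cite{McD} says that if $X$ is a function of independent variables and the $i$th variable changes $X$ by at most $c_i$, then $\mathbb P(|X-\mathbb EX|\ge a)\le2\exp(-2a^2/\sum_ic_i^2)$.

The next theorem is the case of $0$--$1$ weight functions in a result of Ehard, Glock and Joos.

\begin{thm}[{\cite[Theorem 1.3]{EGJ}}]\label{thm:EGJ}
For all $u\ge2$, $L\ge1$ and $\zeta\in(0,1)$ there is $\xi>0$ such that the following holds for all large $\Delta$. Let $\cH$ be a $u$-uniform hypergraph with maximum degree at most $\Delta$, maximum codegree at most $\Delta^{1-\zeta}$, and at most $\exp(\Delta^{\xi^2})$ edges. Suppose we are given at most $\exp(\Delta^{\xi^2})$ families $\cF$, each consisting of matchings in $\cH$ of a common size $\ell=\ell(\cF)\le L$. Suppose that, for each $\cF$ and each $j\in[\ell]$, any $j$ edges of $\cH$ lie together in at most $|\cF|/\Delta^{j+\zeta}$ members of $\cF$. Then $\cH$ has a matching that contains $(1\pm\Delta^{-\xi})|\cF|/\Delta^{\ell}$ members of each $\cF$.
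\end{thm}

\subsection{Duality}

We use linear programming duality in the following form.

\begin{lemma}\label{lem:major}
Let $V$ be a finite set, let $\phi\in\R^V$, and let $\Psi\subseteq\R^V$ be compact and convex, with $\psi(V)=\phi(V)$ for all $\psi\in\Psi$. Suppose that for every linear order on $V$ some $\psi\in\Psi$ satisfies $\psi(U)\ge\phi(U)$ for all initial segments $U$. Then $\phi\in\Psi$.
\end{lemma}

\begin{proof}
Otherwise some $y\in\R^V$ has $\langle y,\psi\rangle<\langle y,\phi\rangle$ for all $\psi\in\Psi$. Order $V$ by decreasing value of $y$. Then $y$ is a constant plus a nonnegative combination of indicator functions of initial segments, so the function $\psi$ given for this order has $\langle y,\psi\rangle\ge\langle y,\phi\rangle$.
\end{proof}

\section{The main technical result and its proof overview}\label{sec:overview}

We call the factors we seek \emph{colours}. The proof of Theorem~\ref{thm:window} has two parts. In Section~\ref{sec:reduction} we choose a few cliques in each colour, which deal with all the scarce edges and all the atypical vertices of $G$. What remains is close to a graph of the following kind.

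\begin{definition}\label{def:model}
Let $s,t\ge0$ with $s+t=r$. A \emph{$(\mu,\eta)$-model} is a graph $M$ with a vertex partition $A_1,\dots,A_s,B$, where $|A_i|=(1\pm\eta)m$ and $|B|=(t\pm\eta)m$, and $B=\emptyset$ if $t=0$. All pairs of vertices in different parts are edges, and one of the following holds.
\begin{enumerate}[(M1)]
\item $t\le1$.
\item $t\ge2$, and $M[B]$ has defect at most $m$ and no $\mu$-sparse set. If $t=2$, then $B$ is also $\mu$-joined.
\item $t=2$, and $M[B]$ is the disjoint union of two cliques $B_1,B_2$, each of order $(1\pm\eta)m$.
\end{enumerate}
An $r$-set is \emph{balanced} if it has one vertex in each $A_i$ and $t$ vertices in $B$, which in case (M3) must lie in the same $B_j$. A vertex set is \emph{divisible} if it can be partitioned into balanced sets.
\end{definition}

Divisibility depends only on the sizes of the intersections with the parts (and with $B_1,B_2$). So deleting a balanced subset from a divisible set leaves a divisible set.

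\begin{thm}[main technical theorem]\label{thm:tech}
Let $1/m\ll\eta\ll\mu\ll1/r$ and $m/2\le k\le(\frac12+\eta)m$. Let $G$ be a spanning subgraph of a $(\mu,\eta)$-model $M$ that misses at most $\eta m$ edges of $M$ at each vertex. Let $V_1,\dots,V_k$ be divisible sets such that each $V_c$ omits at most $\eta m$ vertices, and each vertex is omitted by at most $\eta m$ of the sets. Then there are pairwise edge-disjoint $K_r$-factors of $G[V_1],\dots,G[V_k]$.
\end{thm}

The proof rests on two propositions. The first gives an almost exact fractional factor which, repeated in $k$ colours, leaves a constant proportion of the capacity of every edge unused.

\begin{prop}[fractional factors with spare capacity]\label{prop:weights}
Let $1/m\ll\eta\ll\alpha\ll\mu\ll1/r$. Every $(\mu,\eta)$-model has a weighting $\omega$ of its balanced cliques such that, for all balanced cliques $K$, vertices $v$ and edges $uv$,
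\[
\alpha m^{1-r}\le\omega(K)\le\alpha^{-1}m^{1-r},\qquad \omega[v]=1\pm\eta/\alpha,\qquad \omega[uv]\le(2-\alpha)/m .
\]
\end{prop}

The second provides absorbers in the sense of R\"odl, Ruci\'nski and Szemer\'edi~\cite{RRS}, of the shape used by Lo and Markstr\"om~\cite{LM}. Let $S=\{v_1,\dots,v_r\}$ be balanced. An \emph{absorber} for $S$ is a sequence of disjoint balanced cliques $Q_1,\dots,Q_r$ avoiding $S$, with vertices $z_i\in Q_i$, such that $\{z_1,\dots,z_r\}$ and all the sets $Q_i-z_i+v_i$ are cliques. These $r+1$ cliques partition $S\cup Q_1\cup\dots\cup Q_r$. Their edges that lie in no $Q_i$ are the \emph{new edges} of the absorber.

\begin{prop}[absorbers]\label{prop:abs}
Let $1/m\ll\eta\ll\alpha\ll\mu\ll1/r$. In a $(\mu,\eta)$-model, every balanced set has at least $\alpha m^{r^2}$ absorbers.
\end{prop}

To prove Theorem~\ref{thm:tech} we set aside some random edges and round the fractional factor in all colours at once. As every balanced clique has positive weight, each colour class then contains many absorbers, and we finish using the edges set aside.

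\begin{proof}[Proof of Theorem~\ref{thm:tech}]
Take $\alpha$ and $\omega$ as in the two propositions. Fix $\beta>0$, depending only on $\alpha$ and $r$, so that $\kappa:=(1-\beta)^{\binom r2}\ge1-\alpha/3$. Implicit constants in this proof depend only on $r$, $\alpha$ and $\beta$.

Let $\Gamma$ contain each edge of $G$ independently with probability $\beta$. Let $\cK_c$ be the set of balanced cliques of $G-\Gamma$ that lie in $V_c$. Call an absorber \emph{$c$-usable} if its cliques $Q_i$ are in $\cK_c$ and its new edges are in $\Gamma$. We claim that $\Gamma$ can be chosen so that, for all $c$, all $v\in V_c$ and all balanced $S\subseteq V_c$,
\begin{equation}\label{eq:Gamma}
\sum_{v\in K\in\cK_c}\omega(K)=\kappa\pm O(\eta),\qquad\text{and $S$ has $\Omega(m^{r^2})$ $c$-usable absorbers.}
\end{equation}
Indeed, passing from $M$ to $G[V_c]$ destroys $O(\eta m^{r-1})$ cliques at $v$ and $O(\eta m^{r^2})$ absorbers for $S$, so both statements hold in expectation. Normalise both quantities to have order $1$. Each of the $O(m)$ edges at $v$, or at $S$, affects them by $O(1/m)$, and every other edge by $O(1/m^2)$. McDiarmid's inequality and a union bound give the claim.

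Form a hypergraph $\cH$ as follows. For each $c\in[k]$ and $K\in\cK_c$ take $\lfloor\omega(K)m^r\rfloor=\Theta(m)$ hyperedges. Each consists of the $r$ pairs $(v,c)$ with $v\in K$, the $\binom r2$ edges of $K$, and one new vertex of its own. A matching in $\cH$ is a family of edge-disjoint coloured cliques in which cliques of the same colour are vertex-disjoint.

By~\eqref{eq:Gamma}, the degree of $(v,c)$ is $(\kappa\pm O(\eta))m^r$. The degree of an edge of $G$ is at most $k(2-\alpha)m^{r-1}\le\kappa m^r$. So we may take $\Delta=(\kappa+O(\eta))m^r$. Two vertices of a hyperedge determine either a colour and two vertices of the clique, or three vertices of the clique, or the hyperedge itself. Hence all codegrees are $O(m^{r-1})$. We apply Theorem~\ref{thm:EGJ} with $\zeta=1/(2r)$, so that $\Delta^\zeta=\Theta(\sqrt m)$, to these families:
\begin{enumerate}[(a)]
\item for each $c$, the single hyperedges of colour $c$;
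\item for each $v$, the single hyperedges whose clique contains $v$;
\item for each $c$ and balanced $S\subseteq V_c$, the $r$-sets of hyperedges of colour $c$ whose cliques form a $c$-usable absorber for $S$.
\end{enumerate}
The families in (a) have size at least $(1-O(\eta))\Delta|V_c|/r$, and those in (b) at least $(1-O(\eta))\Delta k$. A family in (c) has size $\Omega(m^{r^2+r})$, and $j$ hyperedges lie in $O(m^{(r+1)(r-j)})$ of its members. So the hypotheses hold.

We obtain families $\cM_c\subseteq\cK_c$ of vertex-disjoint cliques, all edge-disjoint from one another. Let $L_c$ be the set of vertices of $V_c$ not covered by $\cM_c$. Then $|L_c|=O(\eta m)$, each vertex lies in $O(\eta m)$ of the sets $L_c$, and every balanced $S\subseteq V_c$ has $\Omega(m^r)$ $c$-usable absorbers made of cliques of $\cM_c$.

Each $L_c$ is divisible, so we may partition it into balanced sets. We absorb these $O(\eta m^2)$ sets one at a time. Call a vertex \emph{busy} once it has been in the cliques of $\sqrt\eta\,m$ chosen absorbers. There are always $O(\sqrt\eta\,m)$ busy vertices. As long as we avoid them, the edges of $\Gamma$ used so far form a graph of maximum degree $O(\sqrt\eta\,m)$.

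Let $S\subseteq L_c$ be the next set. The cliques of $\cM_c$ are disjoint, so only $O(\sqrt\eta\,m^r)$ of the absorbers for $S$ in $\cM_c$ contain a busy vertex, contain a clique of an earlier absorber of colour $c$, or have a new edge that is already used. Choose any other one, and replace its $r$ cliques by the $r+1$ cliques that also cover $S$. At the end, colour $c$ is a $K_r$-factor of $G[V_c]$ and no edge has been used twice.
\end{proof}

\section{Fractional factors}\label{sec:frac}

We build a random clique one vertex at a time. At every stage we prescribe the probability with which each vertex will still be chosen, and we keep this probability at most $1/m$. Then, whichever of two vertices $u,v$ is chosen first, the other follows with probability at most $1/m$. The two orders account for the constant $2$ in Theorem~\ref{thm:frac}. A vertex that is chosen last has nothing after it, and this will give us spare capacity.

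\subsection{Choosing the first vertex}

\begin{lemma}\label{lem:step}
Let $G$ be a graph on $V$ with defect at most $m$, let $t\ge2$, and let $\phi\colon V\to[0,1]$ satisfy $\phi(V)=tm$. Suppose that one of the following holds:
\begin{enumerate}[(a)]
\item $\beta=1$;
\item $\beta=\frac12$ and $t\ge3$;
\item $\beta=1-\frac\mu2$, $t=2$, $1/m\ll\mu\le\frac13$, and $G$ has no $\mu$-sparse set.
\end{enumerate}
Then there are a function $\rho$ with $0\le\rho\le\beta\phi$ and $\rho(V)=m$, and for each $w\in V$ a function $\phi_w\colon V\to[0,1]$ supported on $N(w)$ with $\phi_w(V)=(t-1)m$, such that
\begin{equation}\label{eq:step}
\phi=\rho+\frac1m\sum_{w\in V}\rho(w)\,\phi_w .
\end{equation}
\end{lemma}

\begin{proof}
Let $\Psi$ be the set of all possible right-hand sides of~\eqref{eq:step}. In the variables $\rho$ and $\rho(w)\phi_w$ the constraints are linear, so $\Psi$ is a polytope. Its members have total mass $tm$. We check the hypothesis of Lemma~\ref{lem:major}.

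Fix a linear order on $V$. The \emph{initial part of mass $a$} of a nonnegative function $g$ is the function $g'$ with $g'(U)=\min\{a,g(U)\}$ for every initial segment $U$. Let $\tau$ be the initial part of $\phi$ of mass $m/\beta$, and put $\rho:=\beta\tau$. Let $\phi_w$ be the initial part of mass $(t-1)m$ of the restriction of $\phi$ to $N(w)$. This restriction has enough mass, since $w$ has at most $m$ non-neighbours. The resulting $\psi\in\Psi$ satisfies, for each initial segment $U$,
\[
\psi(U)=\rho(U)+\frac1m\sum_w\rho(w)\min\big\{(t-1)m,\ \phi(U\cap N(w))\big\}.
\]
If $\phi(U)\ge m/\beta$, then $\rho(U)=m$ and every minimum is at least $\phi(U)-m$. So $\psi(U)\ge\phi(U)$.

Now let $\phi(U)<m/\beta$, so that $\rho=\beta\phi$ on $U$. If also $\phi(U)\le(t-1)m$, then
\[
\psi(U)=\beta\phi(U)+\frac\beta m\sum_{u\in U}\phi(u)\,\tau(N(u))
\ge\beta\phi(U)+\frac\beta m\,\phi(U)\Big(\frac m\beta-m\Big)=\phi(U).
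\]
This completes cases (a) and (b). In case (c) it remains to treat $m<\phi(U)<m/\beta$. Let $X$ contain each $u\in U$ independently with probability $\phi(u)$. With probability at least $\frac12$ we have $|X|\ge(1-\mu)m$, and hence $e(X)>\mu m^2$. Therefore
\[
\sum_{w\in U}\phi(w)\,\phi(U\cap N(w))=2\,\mathbb E\,e(X)\ge\mu m^2 .
\]
Since $\min\{m,z\}\ge\beta z$ for $z\le m/\beta$, we get $\psi(U)\ge\beta\phi(U)+\beta^2\mu m$. This is at least $\phi(U)$, because $(1-\beta)\phi(U)\le\mu m/(2\beta)$ and $\beta^3\ge\frac12$.
\end{proof}

\begin{lemma}\label{lem:induct}
Let $G$ be a graph on $V$ with defect at most $m$, let $t\ge1$, and let $\phi\colon V\to[0,1]$ satisfy $\phi(V)=tm$. Then there is a nonnegative weighting $\omega$ of the copies of $K_t$ with
\[
\omega[v]=\phi(v),\qquad\omega(K)\le t!\,m^{1-t},\qquad\omega[uv]\le\theta_t\,\frac{\phi(u)+\phi(v)}m
\]
for all $v$, $K$ and $uv$, where $\theta_t=1$. If $1/m\ll\mu\le\frac13$ and $G$ has no $\mu$-sparse set, then we may take $\theta_t=1-2^{1-t}\mu$.
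\end{lemma}

\begin{proof}
For $t=1$ take $\omega=\phi$, for which even $\theta_1=0$ is valid. For $t\ge2$ apply Lemma~\ref{lem:step}, and let $\omega_w$ be the weighting given by induction for $\phi_w$. It is supported on cliques in $N(w)$ and has total weight $m$. Put
\[
\omega(K):=\frac1m\sum_{w\in K}\rho(w)\,\omega_w(K-w).
\]
Then $\omega[v]=\phi(v)$ by~\eqref{eq:step}, and the bound on $\omega(K)$ follows by induction. Using~\eqref{eq:step} again, together with $\phi_w\le1$ and $\rho\le\beta\phi$, we get
\begin{align*}
m\,\omega[uv]&=\rho(u)\phi_u(v)+\rho(v)\phi_v(u)+\sum_w\rho(w)\,\omega_w[uv]\\
&\le\rho(u)+\rho(v)+\theta_{t-1}\big(\phi(u)-\rho(u)+\phi(v)-\rho(v)\big)\\
&\le\big(\beta+(1-\beta)\theta_{t-1}\big)\big(\phi(u)+\phi(v)\big).
\end{align*}
So we may take $1-\theta_t=(1-\beta)(1-\theta_{t-1})$. The first statement follows from case (a) of Lemma~\ref{lem:step}. The second follows from $\theta_1=0$, using case (c) for $t=2$ and case (b) for $t\ge3$.
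\end{proof}

Theorem~\ref{thm:frac} is the case $t=r$, $m=n/r$ and $\phi\equiv1$ of Lemma~\ref{lem:induct}.

\subsection{Giving weight to every clique}

The next lemma is a version, with bounded weights, of the stability theorem for fractional factors in~\cite[Section~7]{ABC}. As there, we order the vertices by their dual weights and choose cliques greedily.

\begin{lemma}\label{lem:full}
Let $t\ge2$ and $1/m\ll\alpha\ll\mu\le\frac13$, with $\alpha\ll1/t$. Let $G$ be a graph on $tm$ vertices with defect at most $m$ and no $\mu$-sparse set. Then $G$ has a fractional $K_t$-factor in which every copy of $K_t$ has weight between $\alpha m^{1-t}$ and $\alpha^{-1}m^{1-t}$.
\end{lemma}

\begin{proof}
Let $g:=\lfloor\mu m\rfloor$, $\sigma:=g/m$ and $\lambda:=\sigma/(4t)$. Fix a linear order on the vertices, and let $U_a$ be its initial segment of size $a$. We define random cliques $K^0,\dots,K^{t-1}$ with vertices $v_1,\dots,v_t$.

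For $K^0$, choose each $v_i$ uniformly among the first $g$ common neighbours of $v_1,\dots,v_{i-1}$. For $K^j$ with $j\ge1$ do the same, except that $v_jv_{j+1}$ is a uniformly random edge among the first $m-g$ common neighbours of $v_1,\dots,v_{j-1}$. There are more than $\mu m^2$ such edges. So each $K^j$ takes each value with probability at most $Cm^{-t}$, for some $C=C(t,\mu)$.

Write $a=(i+y)m$ with $i$ an integer and $0\le y<1$, and put $\bar y:=\min\{y,1-y\}$. Let $\gamma_j:=\mathbb E|K^j\cap U_a|-a/m$. Any $i$ vertices have at most $im$ non-neighbours between them. Hence
\[
\gamma_0\ge\min\{1,y/\sigma\}-y\ge\bar y .
\]
For $j\ge1$, the clique $K^j$ has $v_{i'}\in U_{i'm-g}$ for all $i'$, and $v_{j+1}\in U_{jm-g}$. The first fact gives $\gamma_j\ge-y$, and $\gamma_j\ge0$ if $y\ge1-\sigma$. So $\gamma_j\ge-\bar y/\sigma$ in all cases. The second gives $\gamma_j\ge\frac12$ if $|a-jm|\le g$.

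Let $K$ equal $K^j$ with probability $\lambda$ for each $j\in[t-1]$, and $K^0$ otherwise. Then $\mathbb E|K\cap U_a|-a/m$ is at least $\bar y/2$. It is at least $\lambda/2$ unless $a$ is within $g$ of $0$ or $tm$. So, with $c:=\lambda/t$,
\[
m\,\mathbb E|K\cap U_a|\ge a+c\min\{a,tm-a\}\qquad\text{for all }a.
\]
If $\phi$ has total mass $tm$ and $|\phi-1|\le c$ everywhere, then $\phi(U_a)$ is at most the right-hand side. We apply Lemma~\ref{lem:major} to the set of functions $v\mapsto\omega[v]$, where $\omega$ has total weight $m$ and $0\le\omega\le Cm^{1-t}$. It shows that every such $\phi$ equals $\omega_\phi[\,\cdot\,]$ for a weighting $\omega_\phi$ of this kind.

Finally, let $\omega_1$ give weight $\alpha m^{1-t}$ to every copy of $K_t$, and let its total weight be $bm$. Both $b$ and all $\omega_1[v]$ are $O_t(\alpha)$. So $\phi(v):=(1-\omega_1[v])/(1-b)$ has mass $tm$ and $|\phi-1|\le c$, and $\omega_1+(1-b)\omega_\phi$ is as required.
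\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:weights}]
Implicit constants here depend only on $r$ and $\mu$. We first find a weighting $\omega_B$ of the copies of $K_t$ in $B$, with all weights $\Theta(m^{1-t})$, total weight $(1\pm O(\eta))m$, vertex sums $1\pm O(\eta)$, and edge sums at most $(2-\Omega(1))/m$. In cases (M1) and (M3) the constant weight $m^{1-t}$ does this. (For $t=0$ the only clique is empty.)

In case (M2), let $m':=\lceil(1+\eta)m\rceil$. Add $O(\eta m)$ vertices joined to everything, to obtain a graph on $tm'$ vertices. It has defect at most $m'$ and, with respect to $m'$, no $(\mu/2)$-sparse set. Take $1-\lambda$ times the fractional factor from Lemma~\ref{lem:induct}, plus $\lambda$ times the one from Lemma~\ref{lem:full}. If $\lambda=\lambda(r,\mu)>0$ is small enough, all edge sums are at most $(2-\Omega(1))/m$. Discarding the cliques that contain an added vertex changes each vertex sum by $O(\eta)$, and gives $\omega_B$.

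Now put $\omega(K):=m^{-s}\omega_B(K\cap B)$ for each balanced clique $K$. All vertex sums are $1\pm O(\eta)$. Edges between different parts have sum $(1\pm O(\eta))/m$, and the sums on edges inside $B$ change by a factor $1\pm O(\eta)$.
\end{proof}

\section{Absorbers}\label{sec:abs}

\begin{proof}[Proof of Proposition~\ref{prop:abs}]
Implicit constants depend only on $r$ and $\mu$. Say that $z\in B$ is a \emph{partner} of $v\in B$ if their common neighbourhood in $B$ contains at least $\alpha'm^{t-1}$ copies of $K_{t-1}$, where $\alpha'=\alpha'(r,\mu)>0$ is small. Let $v_1,\dots,v_t$ be the vertices of the balanced set $S$ that lie in $B$. We claim that there are $\Omega(m^t)$ cliques $z_1\dots z_t$ in $B$ in which each $z_i$ is a partner of $v_i$.

This is clear in cases (M1) and (M3). In case (M2), greedy choice gives $\Omega(m^t)$ copies of $K_t$ in $B$. If $t\ge3$, then any two vertices $v,z\in B$ are partners. Indeed, we can choose a clique of order $t-3$ in their common neighbourhood in $\Omega(m^{t-3})$ ways. These $t-1$ vertices have at least $(1-\eta)m$ common neighbours in $B$, which span more than $\mu m^2$ edges.

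Suppose that $t=2$ in case (M2), so all degrees in $M[B]$ are at least $(1-\eta)m$. Let $R(v)$ be the set of $z\in B$ with at least $\mu m/10$ common neighbours with $v$ in $B$. Counting walks of length two from $v$ in $M[B]$ gives
\[
\deg(v;B)(1-\eta)m\le|R(v)|\deg(v;B)+|B|\mu m/10,
\]
so $|R(v)|\ge(1-\mu)m$. As $B$ is $\mu$-joined, $e(R(v_1),R(v_2))\ge\mu m^2$. This proves the claim.

Choose $z_1,\dots,z_t$ as in the claim, and for $i>t$ choose any $z_i$ in the part containing $v_i$. Different parts are completely joined. So for each $i$ there are $\Omega(m^{r-1})$ ways to extend $z_i$ to a balanced clique $Q_i$ with $Q_i-z_i\subseteq N(v_i)$. This gives $\Omega(m^{r^2})$ choices, of which only $O(m^{r^2-1})$ repeat a vertex or meet $S$.
\end{proof}

\section{Reduction}\label{sec:reduction}

We now prove the lower bound in Theorem~\ref{thm:window}. Choose
\[
1/m\ll\gamma\ll\mu_0\ll\mu_1\ll\dots\ll\mu_{2r+2}\ll1/r .
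\]
Let $0\le d\le\gamma m$, let $G$ have $rm$ vertices and defect at most $m-d$, and put $k:=f(m,d)$. Implicit constants in this section depend only on $r$.

As in~\cite[Section~9]{ABC}, the structure of $G$ is governed by its sparse sets and by a possible parity obstruction. The additional difficulty here is that the edges inside sparse sets, and the edges at atypical vertices, must be shared between the colours without any waste.

\subsection{The structure of $G$}

\begin{lemma}\label{lem:structure}
For some $0\le j\le2r+1$, the following holds with $\eps:=\mu_j^{1/3}$ and $\mu:=\mu_{j+1}$. There are $s,t\ge0$ with $s+t=r$, and disjoint vertex sets $C_0,C_1,\dots,C_s$, called \emph{cores}, such that:
\begin{enumerate}[(S1)]
\item $|C_i|=(1\pm\eps)m$ for $i\in[s]$, and $|C_0|=(t\pm\eps)m$, with $C_0=\emptyset$ if $t=0$. At most $\eps m$ vertices lie in no core.
\item Each vertex of a core has at most $\eps m$ non-neighbours in the other cores. For $i\in[s]$, each vertex of $C_i$ has at most $\eps m$ neighbours in $C_i$.
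\item $C_0$ contains no $\mu$-sparse set.
\item If $t=2$, then either $C_0$ is $\mu$-joined, or we are in the \emph{parity case}: $C_0$ is the disjoint union of two \emph{sides} $D_1,D_2$ of size $(1\pm\eps)m$, and each vertex of $C_0$ has at most $\eps m$ non-neighbours in its own side and at most $\eps m$ neighbours in the other.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $s\in\{0,\dots,r\}$ be largest such that $G$ has $s$ disjoint $\mu_{2s}$-sparse sets $X_1,\dots,X_s$, and put $\nu:=\mu_{2s}$. We may assume that $|X_i|=\lceil(1-\nu)m\rceil$. The set $X_0$ of remaining vertices contains no $\mu_{2s+2}$-sparse set, by maximality if $s<r$, and because it is too small if $s=r$.

For $i\in[s]$, the number of non-adjacent pairs with exactly one vertex in $X_i$ is at most
\[
\sum_{v\in X_i}\big(m-|X_i|+\deg(v;X_i)\big)\le3\nu m^2 .
\]
For $0\le i\le s$, delete from $X_i$ the vertices with more than $\sqrt\nu\,m$ non-neighbours outside $X_i$. For $i\ge1$, also delete those with more than $\sqrt\nu\,m$ neighbours in $X_i$. If $t=0$, delete all of $X_0$. This removes $O(\sqrt\nu\,m)$ vertices, and leaves sets $C_i$ satisfying (S1)--(S3) with $j=2s$. We are done unless $t=2$ and $C_0$ is not $\nu'$-joined, where $\nu':=\mu_{2s+1}$.

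In that case take $X,Y\subseteq C_0$ of size $\lceil(1-\nu')m\rceil$ with $e(X,Y)<\nu'm^2$. Let $D_1$ consist of the vertices of $X$ with at most $\sqrt{\nu'}m$ neighbours in $Y$, and define $D_2\subseteq Y$ symmetrically. Both have size $(1-O(\sqrt{\nu'}))m$. A vertex in $D_1\cap D_2$ would force $|X\cup Y|\le(1+2\sqrt{\nu'})m$, and then $X\cap Y$ would be $\mu_{2s+2}$-sparse. So $D_1$ and $D_2$ are disjoint. A vertex in one of them has $(1-O(\sqrt{\nu'}))m$ non-neighbours in the other, and hence $O(\sqrt{\nu'}m)$ non-neighbours elsewhere. Replacing $C_0$ by $D_1\cup D_2$ gives the parity case with $j=2s+1$.
\end{proof}

Fix this structure and put $\eta:=\eps^{1/4}$. By~\eqref{eq:f} we have $m/2\le k\le(\frac12+\eps)m$. For a vertex $v$ in no core, let
\[
h_i(v):=|C_i\setminus N(v)|/m\quad(0\le i\le s),\qquad\text{so that}\quad\textstyle\sum_{i=0}^sh_i(v)\le1 .
\]
For $i\in[s]$, let $A_i$ consist of $C_i$ and all such $v$ with $h_i(v)>1-\eta$. Let $B$ consist of $C_0$ and all such $v$ with $h_0(v)>1-\eta$. In the parity case we admit $v$ to $B$ only if it also has at least $(1-\eta)m$ neighbours in one side $D_j$. We then put $v$ in $B_j$, which also contains $D_j$, so that $B=B_1\cup B_2$. Let $W$ be the set of all remaining vertices, so $|W|\le\eps m$.

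The following properties are immediate from Lemma~\ref{lem:structure}.
\begin{enumerate}[(P1)]
\item Each vertex in one of the parts $A_1,\dots,A_s,B$ has $O(\eta m)$ non-neighbours in the other parts. In the parity case, each vertex of $B_j$ has $O(\eta m)$ non-neighbours in $B_j$.
\item The graphs $G[A_i]$, and in the parity case $G[B_1,B_2]$, have maximum degree $O(\eta m)$. Core vertices have degree $O(\eps m)$ in them.
\item Each $w\in W$ has $h_i(w)\le1-\eta$ for all $i\in[s]$. Outside the parity case, also $h_0(w)\le1-\eta$.
\end{enumerate}

\subsection{Sharing the scarce edges}\label{sec:roles}

In each colour, every $w\in W$ will be given a \emph{role} in $\{0,\dots,s\}$. In role $i\ge1$ it stands in for a vertex of $A_i$, and in role $0$ for a vertex of $B$. If $w$ has few neighbours in $C_i$, then it must often take role $i$, which enlarges $A_i$ and so calls for more edges inside $A_i$. But the non-neighbours of $w$ in $C_i$ have correspondingly higher degree inside $A_i$, and we shall see that this pays for the extra edges.

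For $w\in W$ and $i\in[s]$ put
\[
\ell_i(w):=\big\lceil(3h_i(w)-1)m/4\big\rceil^+,\qquad \ell(w):=\sum_{i=1}^s\ell_i(w).
\]
Since $(3h-1)/4=h/2-(1-h)/4$, property (P3) gives
\begin{equation}\label{eq:ell}
\ell_i(w)=0\qquad\text{or}\qquad \ell_i(w)\le h_i(w)m/2-\eta m/5 .
\end{equation}
Consequently $\ell(w)=0$ if $h_0(w)>1-\eta$, and
\begin{equation}\label{eq:L}
\ell(w)\le(1-h_0(w))m/2-\eta m/5\qquad\text{if }h_0(w)\le1-\eta .
\end{equation}
In particular $\ell(w)\le k$. Moreover $\deg(w;C_i)\ge(1-h_i(w)-\eps)m$, so
\begin{equation}\label{eq:cap}
k-\ell_i(w)\le\tfrac34(1-h_i(w))m+\eps m\le\deg(w;C_i)-\eta m/5 .
\end{equation}

Let $x_i:=|A_i|-m$, so $|x_i|\le2\eps m$. The next claim is where the exact value of $k$ enters.

\begin{claim}\label{cl:inner}
For each $i\in[s]$ we have $e(A_i)\ge kx_i+\sum_{w\in W}\ell_i(w)$.
\end{claim}

\begin{proof}
Every $v\in A_i$ has at most $m-d$ non-neighbours, so $\deg(v;A_i)\ge x_i+d+|W\setminus N(v)|$. Summing over $v$ and using~\eqref{eq:ell},
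\[
2e(A_i)\ge(m+x_i)(x_i+d)+\sum_{w\in W}h_i(w)m\ge(m+x_i)(x_i+d)+2\sum_{w\in W}\ell_i(w).
\]
Hence the integer $e(A_i)-\sum_w\ell_i(w)$ is at least $\lceil(m+x_i)(x_i+d)/2\rceil$. If $x_i\ge1$, this is at least $kx_i$ by the definition of $f(m,d)$. If $x_i\le0$, it is at least $mx_i/2\ge kx_i$.
\end{proof}

We next choose integers $n_i(w)\ge0$ with $\sum_{i=0}^sn_i(w)=k$ such that, for all $i\in[s]$ and $w\in W$,
\[
n_i(w)\ge\ell_i(w)\qquad\text{and}\qquad T_i:=kx_i+\sum_{w\in W}n_i(w)\le e(A_i).
\]
If $t\ge1$, take $n_i(w):=\ell_i(w)$ and $n_0(w):=k-\ell(w)$, and apply Claim~\ref{cl:inner}. If $t=0$, start with $n_i(w):=\ell_i(w)$ and $n_0(w):=0$. Here $\sum_ix_i=-|W|$. So while some $w$ has $\sum_in_i(w)<k$, some $T_i$ is negative, and we increase $n_i(w)$ by one for that $i$. This preserves $T_i\le e(A_i)$.

Apply Lemma~\ref{lem:colour}(i) to the multigraph with $n_i(w)$ edges between $w$ and $i$. Each $w$ has degree $k$, so it sees each colour $c\in[k]$ once, and the other end of that edge is its role in colour $c$. For $i\in[s]$, let $x_i^c$ be $x_i$ plus the number of vertices with role $i$ in colour $c$.

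For fixed $i$, the integers $x_i^c$ differ by at most one and sum to $T_i$. Therefore $\sum_c(x_i^c)^+=T_i^+\le e(A_i)$. By (P2) we can apply Lemma~\ref{lem:colour}(ii) to a subgraph of $G[A_i]$ with $T_i^+$ edges. This gives edge-disjoint matchings $M_i^1,\dots,M_i^k$ in $G[A_i]$ with $|M_i^c|=(x_i^c)^+$.

The \emph{profile} of a clique of colour $c$ is the vector $(p_0,\dots,p_s)$ that counts its vertices in $B,A_1,\dots,A_s$, where vertices of $W$ are counted according to their roles. The \emph{standard} profile is $(t,1,\dots,1)$. In colour $c$ we shall find the following vertex-disjoint \emph{special cliques}, whose profiles are standard except as stated.
\begin{enumerate}[(T1)]
\item For each $w\in W$, a clique containing $w$.
\item For each $i\in[s]$ and each $e\in M_i^c$, a clique containing $e$ with $p_i=2$. If $t\ge1$, it has $p_0=t-1$. If $t=0$, it has $p_j=0$ for some $j$ with $x_j^c<0$, and each such $j$ is used $|x_j^c|$ times. This is possible because $\sum_ix_i^c=0$ when $t=0$.
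\item If $t\ge1$, then for each $j\in[s]$ with $x_j^c<0$, exactly $|x_j^c|$ cliques with $p_j=0$ and $p_0=t+1$.
\item In the parity case, possibly one further clique, described below.
\end{enumerate}
Let $z=O(\eps m)$ be the number of special cliques of colour $c$, and let $V_c$ be the set of vertices they leave uncovered. For each $i\in[s]$, the entries $p_i$ of their profiles sum to $z+x_i^c$. Hence $V_c$ avoids $W$, and
\begin{equation}\label{eq:balanced}
|V_c\cap A_i|=m-z\quad(i\in[s]),\qquad|V_c\cap B|=t(m-z).
\end{equation}

\subsection{The parity case}\label{sec:parity}

In this subsection we assume that we are in the parity case. We plan the special cliques so that $|V_c\cap B_1|$ is even, and hence so is $|V_c\cap B_2|$.

Every $w\in W$ has at least $\eta m/2$ neighbours in each side. If $h_0(w)\le1-\eta$, this is clear. Otherwise $w$ has at least $(1-\eps)m$ neighbours in $C_0$, but fewer than $(1-\eta)m$ in each side, since $w\notin B$.

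Call $w\in W$ \emph{split} if $h_0(w)>1-\eta$ and $w$ has at most $(\frac12+\eta)m$ neighbours in each side. A split vertex always has role $0$, and has at least $(\frac12-2\eta)m$ neighbours in each side. For any other $w\in W$, let its \emph{home} be a side $D$ maximising $\deg(w;D)$. Then
\begin{equation}\label{eq:home}
k+\ell(w)\le\deg(w;D)-\eta m/6 .
\end{equation}
For $h_0(w)>1-\eta$ this holds because $\ell(w)=0$. Otherwise it follows from~\eqref{eq:L} and $\deg(w;D)\ge(2-\eps-h_0(w))m/2$.

In each colour we assign each $w\in W$ a side, in which its (T1) clique will take its vertices of $C_0$. A vertex that is not split is always assigned its home. Let $X_j^c$ consist of $B_j$ and the vertices that have role $0$ and side $D_j$ in colour $c$. A (T1) clique chosen in this way meets $X_1^c$ in an even number of vertices.

Now consider the split vertices. Partition $[k]$ into two sets of size at most $\lceil k/2\rceil$. Give these sets to two different split vertices if there are at least two, and give one of them to the split vertex if there is exactly one. In the colours not given to it, each split vertex alternates between the two sides. In each colour $c$ given to it, a split vertex takes the side that makes $|X_1^c|$ even. A split vertex then uses each side at most $3k/4+2$ times.

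Each (T2) or (T3) clique will take its one or three vertices of $B$ from a single side, which we are free to prescribe. So if colour $c$ has such a clique, we can make $|V_c\cap B_1|$ even. The only colours still needing attention are those with $x_i^c=0$ for all $i\in[s]$ and $|X_1^c|$ odd. Call these \emph{odd}. There are no odd colours if there are two or more split vertices, at most $\lceil k/2\rceil\le0.26m$ if there is one, and at most $k\le0.51m$ if there is none.

A \emph{token} for an odd colour $c$ is an edge between $X_1^c$ and $X_2^c$ that contains no split vertex, and either lies in $B$ or joins $W$ to $C_0$. We claim that the odd colours can be given distinct tokens.

If at least $4/\eta$ vertices have role $0$ in colour $c$, then those that are not split provide at least $(4/\eta-1)\eta m/2\ge m$ tokens. Suppose that there are fewer. Since $c$ is odd, $|X_1^c\cup X_2^c|=2m$. If the smaller of these two sets has size $a$, then each of its vertices has at least $m+1-a$ neighbours in the other. So there are at least $a(m+1-a)\ge m$ edges between them. At most $4\eps m/\eta\le0.01m$ of these edges join $W$ to a vertex outside the cores, and at most $0.51m$ meet a given split vertex. So there are at least $0.99m$ tokens if there is no split vertex, and at least $0.48m$ if there is one. In both cases greedy choice proves the claim.

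If the token of $c$ meets $W$, we require the (T1) clique of that vertex to contain the token, in place of taking a vertex from its home. Otherwise we add a (T4) clique with the standard profile that contains the token. Either way, exactly one special clique meets $X_1^c$ in an odd number of vertices, so $|V_c\cap B_1|$ is even.

\subsection{Finding the special cliques}

We now choose the special cliques of all colours so that they are pairwise edge-disjoint. Each has a prescribed \emph{seed}, which is a vertex of $W$, an edge of some $M_i^c$, a token, or the empty set. We complete the seeds using core vertices only. The seeds of one colour are vertex-disjoint, and no edge is a seed twice. From the start, we regard the edges of all seeds as used, and their vertices as occupied in their colour. At any time, each colour has $O(\eps m)$ occupied vertices.

\paragraph{Cliques of type (T1).}
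We treat the vertices $w\in W$ in turn, choosing all $k$ cliques at $w$ before moving on. A core vertex lies in at most one of the cliques at each $w$. Together with (P2), this shows that core vertices meet $O(\eps m)$ used edges throughout this stage. For each clique we choose its vertices in $C_0$ first.

In the parity case, $w$ needs at most $k+\ell(w)$ edges to its home, or at most $3k/4+2$ edges to each side if it is split. Its tokens do not go to its home. By~\eqref{eq:home}, at least $\eta m/6$ unused edges from $w$ to the required side always remain. By (S4), only $O(\eps m)$ of their ends are occupied, or fail to be joined by an unused edge to a vertex already chosen. So the choice can be made.

Outside the parity case, suppose that $t\ge1$. When we reach $w$, the graph of unused edges on $N(w)\cap C_0$ has defect at most some integer $m'$ with $m\le m'\le(1+O(\eps))m$. Its order is at least
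\[
(t-\eps-h_0(w))m\ge(t-1)m'+(1-h_0(w)-O(\eps))m .
\]
By the Hajnal--Szemer\'edi theorem and (P3), it can be partitioned into $m'$ cliques of order at least $t-1$, of which at least $(1-h_0(w)-O(\eps))m$ have order at least $t$. By~\eqref{eq:L}, the latter number exceeds $\ell(w)+\eta m/2$. Each colour's occupied vertices meet only $O(\eps m)$ of these cliques. So we can give a different one to each colour, disjoint from that colour's occupied vertices. We first give cliques of order at least $t$ to the $\ell(w)$ colours in which $w$ does not have role $0$, and then serve the other colours. From each clique we keep $t$ or $t-1$ vertices, as required.

In both cases, we then add one vertex from each $C_i$ with $i\in[s]$ other than the role of $w$. In total $w$ needs at most $k-\ell_i(w)$ edges to $C_i$. By~\eqref{eq:cap}, at least $\eta m/5$ unused ones always remain, and by (S2) only $O(\eps m)$ of their ends are unsuitable.

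\paragraph{Cliques of types (T2)--(T4).}
There are $O(\eps m^2)$ of these, and we complete them one at a time. Call a core vertex \emph{busy} once it has been added to $\sqrt\eps\,m$ of their seeds. There are always $O(\sqrt\eps\,m)$ busy vertices, and we avoid them. By (P2), every vertex outside $W$ then lies in $O(\eta m)$ special cliques, and so meets $O(\eta m)$ used edges.

Consider the next seed. By (P1), in each core from which it needs vertices, all but $O(\eta m)$ vertices are not busy, not occupied, and joined to the seed by unused edges. We need at most $t+1$ vertices in $C_0$. In the parity case we choose them greedily in the prescribed side. Otherwise we choose up to $t-1$ of them greedily, each excluding at most $(1+O(\eta))m$ candidates. If two more are needed, then at least $(1-O(\eta))m$ candidates remain. By (S3) they span more than $\mu m^2$ edges, and only $O(\eta m^2)$ of these are used. Finally, we choose the vertices in $C_1,\dots,C_s$ greedily, using (S2).

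\subsection{Completing the factors}

\begin{proof}[Proof of Theorem~\ref{thm:window}]
The upper bound was shown in the introduction. For the lower bound, choose the special cliques as above. Define a graph $M$ on $V(G)\setminus W$ by joining all pairs of vertices in different parts among $A_1,\dots,A_s,B$. Inside $B$, let $M$ consist of complete graphs on $B_1$ and $B_2$ in the parity case, and let it agree with $G$ otherwise. Let $G'$ consist of the edges of $M$ that lie in $G$ and in no special clique.

Let $\eta':=C\eta$, where $C=C(r)$ is large, so that $\eta'\ll\mu$. Since $|B\setminus C_0|\le\eps m$, Lemma~\ref{lem:structure} shows that $M$ is a $(\mu/2,\eta')$-model. Every vertex of $M$ lies in $O(\eta m)$ special cliques. With (P1), this shows that $G'$ misses at most $\eta'm$ edges of $M$ at each vertex, and that each vertex is omitted by at most $\eta'm$ of the sets $V_c$. Each $V_c$ omits $O(\eps m)$ vertices, and is divisible by~\eqref{eq:balanced} and Section~\ref{sec:parity}.

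Theorem~\ref{thm:tech} now gives pairwise edge-disjoint $K_r$-factors of $G'[V_1],\dots,G'[V_k]$. Adding the special cliques of colour $c$ to the $c$th factor gives $k=f(m,d)$ pairwise edge-disjoint $K_r$-factors of $G$.
\end{proof}

\section{Concluding remarks}\label{sec:conclusion}

\paragraph{Higher minimum degree.}
For $r\ge3$ the formula in Theorem~\ref{thm:window} cannot hold for all $d<m$, since $f(m,m-1)$ is about $2m$, while no graph has more than $(n-1)/(r-1)$ edge-disjoint $K_r$-factors. Our proof gives only a small value of $\gamma$.

\begin{prob}
For $r\ge3$, determine asymptotically the number of edge-disjoint $K_r$-factors forced by each minimum degree above $(1-\frac1r)n$. In particular, for how large a $d$ is it $(1+o(1))f(m,d)$?
\end{prob}

\paragraph{Growing cliques.}
Theorem~\ref{thm:frac} places no restriction on $r$. Some restriction is needed in Theorem~\ref{thm:main}, because two edge-disjoint $K_r$-factors can exist only if $r^2\le n$. It would be interesting to know how quickly $r$ may grow with $n$.

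\paragraph{Powers of Hamilton cycles.}
Consider the construction from the introduction with $d=0$ and $x=2$ or any larger fixed even $x$. Along the $(r-1)$th power of a Hamilton cycle, at least $rx/(r-1)$ of the gaps between consecutive vertices of $X$ have length less than $r$, and each such gap uses an edge inside $X$. So there are at most $\frac{r-1}{2r^2}n+O(1)$ edge-disjoint copies. For $r=2$ this is the bound $n/8$ for Hamilton cycles.

\begin{prob}
For $r\ge3$, does every $n$-vertex graph with minimum degree at least $(1-\frac1r)n$ contain $(1-o(1))\frac{r-1}{2r^2}n$ edge-disjoint $(r-1)$th powers of Hamilton cycles?
\end{prob}

\end{document}
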